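\documentclass{amsart}
\usepackage{amssymb,tikz-cd,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathsf{U}}
\newcommand{\Ub}{\mathsf{U}_{\partial}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\gset}{\widehat{\mathsf{G}}}
\newcommand{\gspace}{\mathrm{s}\widehat{\mathsf{G}}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\gt}{\mathfrak{g}}
\newcommand{\rig}{\mathfrak{C}}
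\newcommand{\hcn}{\mathfrak{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\st}{{\bigstar}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dout}{\partial^{\mathrm{out}}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\vac}{vac}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\subjclass[2020]{18M85, 18N40, 55U35, 18N70}
\keywords{modular operad, cyclic operad, $\infty$-operad, graphical set}

\begin{document}

\title{Models for modular infinity operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model structure for modular quasi-operads on presheaves over the category of connected graphs with inhabited boundary. We prove that it is Quillen equivalent both to complete Segal graphical spaces and to simplicial modular operads. This extends the theorems of Doherty and Hackney from trees to graphs of arbitrary genus. The hypothesis on the boundary cannot be dropped: once operations of arity zero are allowed, each of these statements is false. We prove a rigidification theorem in that case as well, in which only the compositions landing in arity zero are weakened.
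\end{abstract}

\maketitle

\section{Introduction}

The modular operads of Getzler and Kapranov \cite{GK} describe operations that can be glued along arbitrary connected graphs, as happens for moduli spaces of curves. Gluing only along trees gives cyclic operads. Doherty and Hackney \cite{DH} proved that three models for cyclic $\infty$-operads are Quillen equivalent: inner Kan presheaves on trees, complete Segal spaces, and simplicial cyclic operads. Their proofs lift the theorems of Cisinski and Moerdijk \cite{CM1,CM2,CM3} along the functor that forgets the root of a tree. They leave the modular case as an open problem, and expect rigidification to fail there. This paper settles the modular case.

In \cite{DH} every tree has inhabited boundary. Correspondingly, every cyclic operad is \emph{positive}, meaning that it carries no data in arity zero. We start from the same convention. Let $\Ub$ be the full subcategory of the graphical category $\UU$ of Hackney, Robertson, and Yau \cite{HRY1} on the graphs with inhabited boundary. A presheaf $X$ on $\Ub$ is a \emph{modular quasi-operad} if every lifting problem
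\[ \begin{tikzcd}
\Lambda^G_e \rar \dar & X \\
G \ar[ur, dashed]
\end{tikzcd} \]
has a solution, where $e$ is an internal edge of the graph $G$, possibly a loop.

\begin{thmx}\label{A}
Presheaves on $\Ub$ carry a left proper combinatorial model structure in which the cofibrations are the normal monomorphisms and the fibrant objects are the modular quasi-operads.
\end{thmx}

A variant of the Boardman--Vogt construction produces a homotopy coherent nerve for simplicial modular operads. Under the positivity convention, rigidification holds in every genus.

\begin{thmx}\label{B}
Positive simplicial modular operads carry a Dwyer--Kan model structure. The homotopy coherent nerve is a right Quillen equivalence from it to the model structure for modular quasi-operads.
\end{thmx}

Simplicial presheaves on $\Ub$ have a Rezk model structure, whose fibrant objects are the complete Segal graphical spaces.

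\begin{thmx}\label{C}
The inclusion of presheaves into simplicial presheaves is a left Quillen equivalence from the model structure for modular quasi-operads to the Rezk model structure. It has a retraction which is also a left Quillen equivalence.
\end{thmx}

The proofs apply to any \emph{graph type} (Definition~\ref{def type}), that is, to any kind of structured graph which behaves well under substitution.

\begin{thmx}\label{D}
Theorems \ref{A}, \ref{B}, and \ref{C} hold for every graph type. In particular, they hold for operads and for the positive versions of cyclic operads, dioperads, wheeled properads, and genus-graded modular operads.
\end{thmx}

For rooted and unrooted trees this gives new proofs of the corresponding Quillen equivalences of \cite{CM2,CM3,DH}. We use the theory of quasi-categories, but no dendroidal homotopy theory and no tensor product. For unrooted trees, the second equivalence in Theorem~\ref{C} is one in the direction asked about in \cite[Remark 8.5]{DH}.

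\subsection*{Operations of arity zero}
One would like the same theorems for all of $\UU$, including the \emph{closed} graphs, whose boundary is empty. They are false.

\begin{thmx}\label{E}
Let $\VV$ be $\UU$ or its full subcategory of all trees.
\begin{enumerate}
\item There is no model structure on presheaves on $\VV$ in which the cofibrations are monomorphisms, the boundary inclusions are cofibrations, and the inner Kan presheaves are fibrant.
\item Some complete Segal space on $\VV$ is not Rezk equivalent to any presheaf of sets.
\end{enumerate}
For simplicial modular operads with operations of arity zero, moreover:
\begin{enumerate}[start=3]
\item The Dwyer--Kan equivalences and isofibrations are not the weak equivalences and fibrations of a model structure.
\item Some complete Segal space on $\UU$ is not Rezk equivalent to the nerve of any simplicial modular operad.
\end{enumerate}
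\end{thmx}

The failure of rigidification can be repaired. A simplicial modular operad consists of a positive one $P$, a simplicial set $Z$ of operations of arity zero, and a map $\colim_G P[G]\to Z$. Here $G$ ranges over the closed graphs with at least one edge, and $P[G]$ is the space of $P$-decorations of $G$. Replacing this colimit by the homotopy colimit defines an \emph{extended modular operad}.

\begin{thmx}\label{F}
Extended modular operads carry a model structure which presents the $\infty$-category of all complete Segal spaces on $\UU$. For trees no extension is needed: simplicial cyclic operads without the positivity condition, localized at the Dwyer--Kan equivalences, form the $\infty$-category of complete Segal spaces on the category of all trees.
\end{thmx}

\subsection*{Related work and future directions}
\begin{enumerate}[label=\arabic*., left=0pt]
\item Segal models for modular operads appear in \cite{HRY1,Raynor}, and the inner Kan condition was studied by Strumila \cite{Strumila}. Steinebrunner \cite{Steinebrunner} develops complete Segal objects over various graph patterns, and Bonatto and Robertson \cite{BR} apply Segal modular operads to Grothendieck--Teichm\"uller theory.
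\item Besides \cite{DH}, the closest precedent for Theorem~\ref{B} is the work of Chu and Hackney \cite{CH}. They rectify Segal-type $\infty$-dioperads and output properads, and show that the standard comparison fails for general properads. The principle behind this is that a connected graph with ordered neighborhoods is rigid once a leg is fixed (see also \cite{YJ}). It enters here as Lemma~\ref{rigid}.
\item Several of our tools adapt known ones. Pairing cells to produce anodyne maps follows Moss \cite{Moss}. The functor $R$ of Section~\ref{sec quasi} is modeled on Joyal--Tierney \cite{JT}, and Lemma~\ref{completion} on Rezk \cite{Rezk}. The treatment of intervals follows \cite{Bergner,BM13,CM3}. The proof of Theorem~\ref{E}(3) is a space-level form of the Feigin--Tsygan description of cyclic homology \cite{FT}. See Remark~\ref{rmk yau} for its bearing on \cite{Yau}.
\item Two things are not done here. Acyclic directed graphs do not form a graph type, so properads are not covered. Also, Theorem~\ref{F} gives equivalences of $\infty$-categories, which we do not realize by explicit Quillen functors.
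\end{enumerate}

\subsection*{Guide to the paper}
Section~\ref{sec graphs} describes graphs and graphical sets, and Section~\ref{sec anodyne} contains the combinatorics of horns. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{sec quasi}, and Theorem~\ref{B} in Sections~\ref{sec operads} and~\ref{sec rigid}. These sections are written for an arbitrary graph type, so they prove Theorem~\ref{D} as well. Section~\ref{sec closed} treats closed graphs. The appendix states the general results that we quote.

\section{Graphs and graphical sets}\label{sec graphs}

We use the graphs of Joyal and Kock, as in \cite{HRY1,DH}. A \emph{graph} consists of a finite set $A$ of arcs with a free involution $\dagger$, a finite set $V$ of vertices, and a function $t\colon D\to V$ on a subset $D\subseteq A$. Its \emph{boundary} is $A\setminus D$. An \emph{edge} is a $\dagger$-orbit, and it is \emph{internal} if it lies in $D$. All graphs are connected, and until Section~\ref{sec closed} they have inhabited boundary.

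A map of such diagrams is \emph{\'etale} if it restricts to bijections between the neighborhoods $t^{-1}(v)$. It is an \emph{embedding} if it is also injective on vertices; an embedding may join two loose ends. The graphs without internal edges are called \emph{elementary}. They are the edges $\eta$, which have no vertex, and the stars $\st$, which have one. Each vertex $v$ of $G$ determines an embedding $\st_v\to G$.

Suppose that for each vertex $v$ of $H$ we are given a graph $K_v$ whose boundary is identified with that of $\st_v$. Substitution produces a graph $H\{K_v\}$. A \emph{graphical map} $H\to G$ is an isomorphism class of such data together with an embedding $H\{K_v\}\to G$. It induces a map on arcs. These are the morphisms of $\Ub$. A graphical map is
\begin{itemize}[left=0pt]
\item \emph{active} if the embedding is an isomorphism,
\item a \emph{face} if no $K_v$ is an edge, and
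\item a \emph{degeneracy} if it is active and every $K_v$ is elementary.
\end{itemize}
By \cite[\S2]{HRY1}, (active, embedding) and (degeneracy, face) are orthogonal factorization systems. The second belongs to a dualizable generalized Reedy structure, in which the \emph{degree} counts vertices and internal edges.

Up to isomorphism, a face of $G$ is an edge of $G$ or a triple $(W,I,C)$. Here $W$ is a nonempty set of vertices, $I$ is a set of internal edges with ends in $W$ which connects $W$, and $C\subseteq I$. The face is obtained by gluing the stars of $W$ along $I$ and then contracting $C$. Contracting a loop deletes it. We write $G/C$ for the active face contracting $C$.

\begin{definition}\label{def type}
A \emph{graph type} is a presheaf $\gt$ on $\Ub$, whose elements we call structures, such that:
\begin{enumerate}
\item a structure on a graph is determined by its restrictions to the edges and stars of the graph;
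\item structures on $H$ and on the $K_v$ which agree on each $\st_v$ come from a unique structure on $H\{K_v\}$.
\end{enumerate}
\end{definition}

\begin{example}
The terminal presheaf is the graph type for modular operads. Its subpresheaf of trees is the type for cyclic operads, and rooted trees give operads. Directed graphs and directed trees give wheeled properads and dioperads. Genus-graded modular operads come from labelings of the vertices by natural numbers. These restrict by giving $v$ the sum of the labels of $K_v$ and the first Betti number of $K_v$.
\end{example}

\begin{convention}
Fix a graph type $\gt$, with category of elements $\GG$. From now on a graph is an object of $\GG$. We write $\gset$ and $\gspace$ for the categories of \emph{graphical sets} and \emph{graphical spaces}, which are the presheaves of sets and of simplicial sets on $\GG$. We identify $G$ with the presheaf it represents. The slice $\GG/G$ does not depend on the structure on $G$.
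\end{convention}

Let $\Delta_+$ be the category of finite, possibly empty, linear orders.

\begin{lemma}\label{words}
Orient the edges of $G$. The full subcategory of $\GG/G$ on the active maps is equivalent to
\[ \prod_{e\text{ internal}}\Delta_+\times\prod_{e\text{ not internal}}\Delta, \]
by sending $H\to G$ to the strings $w_e$ of edges of $H$ lying over each $e$. Faces correspond to injections and degeneracies to surjections.
\end{lemma}
\begin{proof}
An active map is a degeneracy followed by some $G/C\to G$. So $H$ is obtained by subdividing the edges of $G/C$, and $w_e$ is empty just when $e\in C$. A map $H\to H'$ over $G$ induces monotone maps $w_e\to w'_e$. Conversely, such monotone maps extend to vertices in exactly one way. A subdivision vertex must go to the segment between the images of its two edges. A vertex of $G/C$ stands for a graph $K$ embedded in $G$, and must go to the part of $H'$ over $K$, cut off at the images of the adjacent edges. The last assertion is read off from this description.
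\end{proof}

Fix an orientation of each edge $\eta\in\GG$. We obtain a functor $u=u_\eta\colon\Delta\simeq\GG/\eta\to\GG$. The left adjoint $u_!$ of restriction is the forgetful functor $\sSet\simeq\gset/\eta\to\gset$.

\begin{lemma}\label{EZ}
Every element $x$ of a graphical set has the form $\sigma^*y$, with $\sigma$ a degeneracy and $y$ nondegenerate, uniquely up to unique isomorphism. If $y$ has trivial stabilizer, then so does $x$.
\end{lemma}
\begin{proof}
A graphical set is a presheaf on $\Ub$ over $\gt$, so we may take $\GG=\Ub$. Existence follows by induction on degree. Two degeneracies out of $H$ delete two sets of bivalent vertices. Since $H$ has inhabited boundary, deleting their union leaves a graph $G$. By Lemma~\ref{words} for $G$, the two degeneracies are the image of a span of surjections in a power of $\Delta$. Such a span has an absolute pushout consisting of surjections. Thus if $\sigma^*y=\sigma'^*y'$, then $y$ and $y'$ are degeneracies of a common element, and both are isomorphic to it. The isomorphism is unique because $\sigma$ has a section.

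Finally, an automorphism fixing $x$ covers one fixing $y$. If the latter is trivial, then so is the former, as $\Delta$ has no nontrivial automorphisms.
\end{proof}

A \emph{cell} is an isomorphism class of nondegenerate elements. The cells of $G$ are its faces. We use the following subobjects of $G$.
\begin{itemize}[left=0pt]
\item The \emph{boundary} $\partial G$ omits only the cell $G$.
\item For an internal edge $e$, the \emph{inner horn} $\Lambda^G_e$ omits only $G$ and $G/e$.
\item The \emph{outer boundary} $\dout G$ consists of the non-active maps.
\item The \emph{Segal core} $\Sc G$ has as its cells the edges and the stars $\st_v$.
\end{itemize}

A monomorphism $X\to Y$ is \emph{normal} if each $\Aut(G)$ acts freely on $Y_G\setminus X_G$. By Lemma~\ref{EZ}, it suffices to check this on nondegenerate elements, and $Y$ is then built from $X$ by attaching its cells along boundary inclusions in order of degree. So the normal monomorphisms are the saturation of the boundary inclusions. Representables are normal, since a face with a vertex is injective on $D$ and a map from an edge is injective on arcs. Anything mapping to a normal object is normal.

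\section{Inner anodyne maps}\label{sec anodyne}

The \emph{inner anodyne} maps are the saturation of the inner horn inclusions. For $x\in Y_H$ and an internal edge $e$ of $H$, let $x/e$ be the restriction of $x$ to $H/e$.

\begin{lemma}\label{pairing}
Let $X\subseteq Y$ be normal. Suppose the cells outside $X$ are partitioned into pairs $\{x,x/e\}$, each with a rank in some well-ordered set. Suppose each proper face of $x$, other than the contraction of $e$, lies in $X$ or is a degeneracy of a cell in a pair of smaller rank. Then $Y$ is obtained from $X$ by filling one inner horn for each pair.
\end{lemma}
\begin{proof}
Well-order the pairs compatibly with rank and adjoin them in turn. When we reach $x\colon H\to Y$, it sends $\Lambda^H_e$ into the part already built. By Lemma~\ref{EZ} and normality, it sends the complement of $\Lambda^H_e$ bijectively to the degeneracies of $x$ and $x/e$. So this step is a pushout of $\Lambda^H_e\to H$.
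\end{proof}

\begin{proposition}\label{cores}
If $e$ is an internal edge of $G$, then $\Sc G\subseteq\dout G\subseteq\Lambda^G_e$ are obtained by filling finitely many inner horns of graphs of smaller degree than $G$.
\end{proposition}
\begin{proof}
Order the internal edges with $e$ least. The cells outside $\Sc G$ are the triples $(W,I,C)$ with $I\neq\varnothing$, and $I$ determines $W$. For $\min I\notin C$, pair $(W,I,C)$ with $(W,I,C\cup\{\min I\})$. Rank this pair by $(|I|,|I\setminus C|)$, ordered lexicographically. Any other proper face either shrinks $I$ or adds to $C$ an edge other than $\min I$, so Lemma~\ref{pairing} applies. The pairs in $\dout G$ are those for which $I$ omits an internal edge, and the last pair is $\{G,G/e\}$.
\end{proof}

We now introduce the cylinders. Let $E^n$ be the graphical set whose value at $H$ is the set of all functions from the edges of $H$ to $[n]$. Then $E^\bullet$ is cosimplicial and $E^0$ is terminal. Extend it to a colimit-preserving functor $K\mapsto E^K$ on simplicial sets. Every graph has an edge, and a function to $[n]$ factors uniquely as a surjection followed by a monotone injection. Hence, for $K\subseteq\Delta^n$, the object $E^K\subseteq E^n$ consists of the functions whose image spans a simplex of $K$. All products below are cartesian.

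\begin{proposition}\label{cylinder}
The following subobjects of $G\times E^n$ have inner anodyne inclusions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\partial G\times E^n\cup G\times E^{\Lambda^n_k}$, if $G$ has a vertex, $n\geq1$, and $0\leq k\leq n$;
\item $\Lambda^G_e\times E^n\cup G\times E^{\partial\Delta^n}$, if $e$ is an internal edge and $n\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Orient each edge of $G$ so that it ends at a vertex. By Lemma~\ref{words}, an element of $G\times E^n$ lying over an active map is a family of words $w_f$ in the alphabet $[n]$, one for each edge $f$. It is nondegenerate when no word has two equal adjacent letters. Its faces lying over active maps are obtained by deleting letters. To each cell outside the subobject we assign an edge $e$, a letter $j$, and a number $p$.

In (a), these cells are the ones in which every word is nonempty and every letter other than $k$ occurs somewhere. Order the edges of $G$. Let $e$ be the first edge whose word is not the one-letter word $k$, let $p$ be its position, and put $j=k$.

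In (b), they are the ones in which $w_f$ is nonempty for $f\neq e$ and every letter occurs somewhere. The edge $e$ is given. Let $j=p$ be the least letter in the words $w_f$ with $f\neq e$. There is such an $f$ because the boundary is inhabited.

Call a cell \emph{upper} if $w_e$ ends in $j$, and \emph{lower} otherwise. In an upper cell the last letter of $w_e$ labels an internal edge; in (a) this is because $w_e$ has at least two letters. Contracting that edge is a bijection from upper to lower cells which preserves $e$, $j$, and $p$. Its inverse appends $j$ to $w_e$. Rank each pair lexicographically by $(\ell,-p)$, where $\ell$ is the total length of its upper cell $x$. As $p$ is bounded, this is a well-ordering.

Let $y$ be the cell underlying another proper face of $x$, and assume $y$ lies outside the subobject. The upper cell in the pair of $y$ is shorter than $x$, unless $y$ is lower and has length $\ell-1$. In that case exactly one letter was deleted, and it was not the last letter of $w_e$. So $w_e$ still ends in $j$. Since $y$ is lower, $p$ must have changed, and deleting letters can only increase $p$. Thus the rank has dropped, and Lemma~\ref{pairing} applies.
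\end{proof}

\section{Modular quasi-operads and complete Segal graphical spaces}\label{sec quasi}

Give $\gspace$ the Reedy model structure \cite{BM11}. Its weak equivalences are levelwise. A map $Z\to Z'$ is a fibration or acyclic fibration when each
\[ Z_G\to\map(\partial G,Z)\times_{\map(\partial G,Z')}Z'_G \]
is one. This structure is left proper, combinatorial, and simplicial. The inclusion $\gset\subseteq\gspace$ takes normal monomorphisms to cofibrations.

\begin{definition}
The \emph{Rezk model structure} is the left Bousfield localization of $\gspace$ at the maps $\Sc G\to G$ and the endpoint inclusions $\eta\to\eta\times E^1$. Objects local for the first family are \emph{Segal}, and those local for both are \emph{complete Segal}. A map of graphical sets is a \emph{weak equivalence} if it is a Rezk equivalence in $\gspace$. A graphical set is a \emph{quasi-operad} if it has fillers for all inner horns.
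\end{definition}

We have $\eta\times E^n=u_!\JJ^n$, where $\JJ^n$ is the nerve of the contractible groupoid on $[n]$. So completeness is Rezk's condition on each $u_\eta^*Z$.

Rezk equivalences are closed under levelwise homotopy colimits. These include filtered colimits and pushouts along monomorphisms. By Proposition~\ref{cores} and induction on degree, localizing at the Segal cores already inverts the inner horn inclusions, and hence all inner anodyne maps.

\begin{lemma}\label{trivfib}
A map $p\colon X\to Y$ with the right lifting property against the boundary inclusions is a weak equivalence.
\end{lemma}
\begin{proof}
First suppose $Y$ is normal, so that $X$ is normal. Either end inclusion $X\to X\times E^1$ is built, cell by cell, from the maps $\eta\to\eta\times E^1$ and those of Proposition~\ref{cylinder}(a) with $n=1$. So it is a weak equivalence. Lifting gives a section $s$ of $p$. Lifting against $X\amalg X\to X\times E^1$ gives a homotopy from the identity to $sp$. Thus $sp$ is a weak equivalence, and so is its retract $p$.

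In general, $X$ is the levelwise homotopy colimit of the objects $G\times_YX$ over the category of elements $G\to Y$. Indeed, at each level this homotopy colimit is a sum, over the elements of $X$, of nerves of categories with an initial object. The same holds with $Y$ in place of $X$. So $p$ is a homotopy colimit of the maps $G\times_YX\to G$, to which the first case applies.
\end{proof}

For $Z\in\gspace$, write $Z_n$ for the graphical set of $n$-simplices.

\begin{theorem}\label{model}
The normal monomorphisms and weak equivalences define a left proper combinatorial model structure on $\gset$. The inclusion $\gset\subseteq\gspace$ is a left Quillen equivalence to the Rezk model structure.
\end{theorem}
\begin{proof}
The model structure exists by Lemma~\ref{trivfib} and \ref{smith}. It is left proper because the inclusion preserves pushouts and cofibrations and creates weak equivalences.

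The right adjoint of the inclusion is $Z\mapsto Z_0$. It remains to show that the counit $Z_0\to Z$ is a Rezk equivalence for fibrant $Z$. Each $Z_G\to\map(\partial G,Z)$ is a Kan fibration, so it lifts against a vertex $\Delta^0\to\Delta^n$. This says that $Z_n\to Z_0$ lifts against all boundary inclusions. Its section $Z_0\to Z_n$ is therefore a weak equivalence. Hence so is $Z_0\to\hocolim_nZ_n\simeq Z$.
\end{proof}

Define $R\colon\gset\to\gspace$ by $(RX)_{G,n}=\hom(G\times E^n,X)$. Then $(RX)_0=X$. The left adjoint $\rho$ of $R$ satisfies $\rho(A\times K)=A\times E^K$ for $A\in\gset$ and $K\in\sSet$.

\begin{theorem}\label{fibrant}
The fibrant objects of $\gset$ are the quasi-operads. A map between them is a fibration if and only if it lifts against the inner horn inclusions and the maps $\eta\to\eta\times E^1$. The adjunction $\rho\dashv R$ is a Quillen equivalence for the Rezk model structure.
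\end{theorem}
\begin{proof}
The listed maps are acyclic cofibrations, so the conditions are necessary. Conversely, let $p\colon X\to Y$ be a map of quasi-operads with these lifting properties. This includes the map from any quasi-operad to the terminal object, since $\eta\to\eta\times E^1$ has a retraction. Each $u_\eta^*p$ is a Joyal fibration of quasi-categories, by \ref{joyal}.

We claim that $Rp$ is a Reedy fibration. At a graph with a vertex, this is Proposition~\ref{cylinder}(a). At an edge we have $\eta\times E^K=u_!k_!K$, in the notation of \ref{joyal}, and $k_!$ takes horn inclusions to acyclic cofibrations. This proves the claim. In particular, $RX$ and $RY$ are Reedy fibrant.

They are Segal by Propositions~\ref{cylinder}(b) and~\ref{cores}. Completeness of $RX$ asks that $u_\eta^*X$ lift against the pushout product of $\{0\}\to\JJ^1$ with $k_!\partial\Delta^n\to\JJ^n$. This holds because the Joyal model structure is cartesian, and likewise for $RY$. By \ref{local}, $Rp$ is a Rezk fibration. So $p=(Rp)_0$ is a fibration.

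The functor $\rho$ takes the generating Reedy cofibrations to the normal monomorphisms $\partial G\times E^n\cup G\times E^{\partial\Delta^n}\to G\times E^n$. We have shown that $R$ preserves fibrations between fibrant objects, so $\rho$ is left Quillen by \ref{quillen}. Its composite with the Quillen equivalence $\gset\subseteq\gspace$ is the identity, so it is a Quillen equivalence.
\end{proof}

This proves Theorems~\ref{A} and~\ref{C}. The following description of completion is needed only in Section~\ref{sec closed}.

\begin{lemma}\label{completion}
Let $Z$ be Segal, and let $Z\to Z^\sharp$ be a Rezk equivalence to a complete Segal space. Then $Z_\eta\to Z^\sharp_\eta$ is surjective on components. Moreover, $Z_\st\to\map(\partial\st,Z)$ is the homotopy base change of the corresponding map for $Z^\sharp$.
\end{lemma}
\begin{proof}
Take $Z$ Reedy fibrant. Each $Z_G\to\map(\Lambda^G_e,Z)$ is an acyclic fibration, so each $Z_n$ is a quasi-operad. By the proof of Theorem~\ref{model}, the maps $Z_n\to R(Z_n)$ are Rezk equivalences. The maps $R(Z_0)\to R(Z_n)$ are sections of acyclic fibrations, hence levelwise equivalences. So $Z^\sharp\simeq\hocolim_nR(Z_n)$ levelwise, that is,
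\[ Z^\sharp_G\simeq\hocolim_m\map(G\times E^m,Z). \]
The term $m=0$ is $Z_G$, which gives surjectivity.

A vertex inclusion into $\Delta^m$ is obtained by filling horns. By Proposition~\ref{cylinder}(a), the map $\map(\st\times E^m,Z)\to\map(\partial\st\times E^m,Z)$ is therefore a homotopy base change, along any vertex, of the same map for $m=0$. Now apply \ref{descent}, noting that $\partial\st$ is a finite sum of edges and that realization preserves finite products.
\end{proof}

\section{Simplicial modular operads}\label{sec operads}

A \emph{collection} $A$ is a presheaf on the category of elementary graphs and embeddings. Its elements at edges are \emph{colors}, and those at stars are \emph{operations}. A \emph{decoration} of $K$ is a compatible family of elements of $A$, one for each embedding of an elementary graph in $K$. Write $A[K]$ for the set of decorations. For elementary $H$, put
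\begin{equation}\label{free}
F(A)_H=\{(H\to K\text{ active},\ a\in A[K])\}/{\cong}.
\end{equation}
Substitution makes $F$ a finitary monad. We call its algebras \emph{$\gt$-operads}, or just operads. For the terminal graph type they are the colored modular operads of \cite{HRY2,Raynor} with arity zero omitted. For trees they are the cyclic operads of \cite{DH}.

A collection is \emph{normal} if the automorphism groups of elementary graphs act freely on it. An operad is \emph{free} if it is $F(A)$ for a normal $A$.

\begin{lemma}\label{rigid}
Let $A$ be normal and $a\in A[K]$. An automorphism of $(K,a)$ which takes some vertex or edge to itself is the identity.
\end{lemma}
\begin{proof}
By normality it is the identity on that star or edge. It therefore preserves each adjacent edge or vertex. Continue, using that $K$ is connected.
\end{proof}

Let $M(G)$ be the free operad on the collection of elementary graphs embedded in $G$. Its operations are given by \'etale maps $K\to G$. A graphical map $G\to G'$ induces $M(G)\to M(G')$ by substitution. The \emph{nerve} of an operad $P$ is
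\[ (NP)_G=\hom(M(G),P)=P[G]. \]
By Definition~\ref{def type}(2), formula \eqref{free} describes $NF(A)$ at every graph $H$. To restrict along $H'\to H$, factor $H'\to K$ as an active map followed by an embedding, and restrict $a$ along the embedding.

Let $\sOp$ be the category of simplicial objects in $\gt$-operads with constant colors. It is locally presentable, and its colimits are computed degreewise. The nerve extends degreewise to $N\colon\sOp\to\gspace$.

A \emph{profile} $c$ is a star with colored edges, and $P(c)$ is the simplicial set of operations with that profile. For a simplicial set $K$, let $F_\st(K)$ corepresent a profile $c$ on $\st$ together with a map $K\to P(c)$. For each edge $\eta$, the restriction $u_\eta^*NP$ is the nerve of a simplicial category $P_\eta$. The functor $P\mapsto P_\eta$ has a left adjoint $L_\eta$, given on nerves by $u_!$. Finally, $\Ex^\infty P$ and $P^{\Delta^n}$ are defined by applying these functors to each $P(c)$.

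\begin{definition}
A map $P\to Q$ is a \emph{Dwyer--Kan equivalence} if it is a weak equivalence on all spaces of operations and each $\pi_0P_\eta\to\pi_0Q_\eta$ is essentially surjective. It is an \emph{isofibration} if it is a Kan fibration on all spaces of operations and each $\pi_0P_\eta\to\pi_0Q_\eta$ is an isofibration.
\end{definition}

\begin{theorem}\label{DK}
These are the weak equivalences and fibrations of a combinatorial model structure on $\sOp$. Its generating cofibrations are the maps $\varnothing\to M(\eta)$ and $F_\st(\partial\Delta^n)\to F_\st(\Delta^n)$.
\end{theorem}
\begin{proof}
As generating acyclic cofibrations take $F_\st(\Lambda^n_k)\to F_\st(\Delta^n)$ and $L_\eta\{0\}\to L_\eta\cH$, with $\cH$ as in \ref{intervals}. These detect the isofibrations. The generating cofibrations detect the maps which are surjective on colors and acyclic fibrations on operations, that is, the isofibrations which are Dwyer--Kan equivalences.

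Dwyer--Kan equivalences are closed under retracts and transfinite composition. They satisfy two-out-of-three, because composing at one leg with an equivalence of colors is a weak equivalence on operations. By \cite[Theorem 2.1.19]{Hovey}, it remains to show that a pushout of a generating acyclic cofibration is a Dwyer--Kan equivalence.

Let $\cH_0\subseteq\cH$ be the full subcategory on $0$. A pushout of $F_\st(\Lambda^n_k)\to F_\st(\Delta^n)$ or of $L_\eta\{0\}\to L_\eta\cH_0$ does not change the colors. It lifts against the fibrations of the fixed-color model structure \ref{fixed}, using \ref{intervals} in the second case. So it is a weak equivalence on operations.

Now let $P\to Q$ be a pushout of $L_\eta\cH_0\to L_\eta\cH$. The new colors are equivalent to old ones, so it suffices to show that $P(c)\to Q(c)$ is bijective in each degree, for every profile $c$ of $P$. An element of $Q(c)$ is represented by a graph whose vertices are decorated by $P$ or $\cH$. The relations are generated by composition and identities in $P$, by composition and identities in $\cH$, and by the map $\cH_0\to P_\eta$.

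Cut such a graph along all edges with old colors. Each piece is a $P$-vertex or a consistently oriented string of $\cH$-vertices from $0$ to $0$. It cannot be a circle, since the graph is connected and has inhabited boundary. Compose each string to an element of $\cH_0$, map it to $P$, and compose the resulting graph in $P$. Each generating relation leaves the result unchanged, by associativity in $P$ and $\cH$ and functoriality of $\cH_0\to P_\eta$. Each step of the procedure is itself a relation. So it defines an inverse to $P(c)\to Q(c)$.
\end{proof}

\section{Modular quasi-operads vs.\ simplicial modular operads}\label{sec rigid}

For a graph $K$, let $\square^K$ be the nerve of the poset of sets of edges of $K$ which contain all non-internal edges. It is a cube with one coordinate for each internal edge. An active map $K\to K'$ induces $\square^K\to\square^{K'}$ by direct image. A simplex $S_0\subseteq\dots\subseteq S_n$ is \emph{interior} if $S_0$ contains no internal edge and $S_n$ contains every edge. The other simplices form the boundary $\partial\square^K$. Let $\sqcap^K_e$ be the union of all facets except the one on which $e$ is always absent.

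Define $W(G)\in\sOp$ by replacing each operation $K\to G$ of $M(G)$ with the cube $\square^K$. This is unambiguous by Lemma~\ref{rigid}. Composition along $H$ takes the union, in $H\{K_v\}$, of the given sets and the edges of $H$. A map $G\to G'$ sends $K\to G$ to an operation $K'\to G'$ equipped with an active map $K\to K'$. Direct image along these maps makes $W$ a functor.

\begin{definition}
Let $\rig G\subseteq W(G)$ be the suboperad generated by the cubes of the \emph{embeddings} $K\to G$. This is a subfunctor, since graphical maps take embeddings to embeddings. Its colimit-preserving extension $\rig\colon\gset\to\sOp$ is the \emph{rigidification}. The right adjoint $\hcn$ is the \emph{homotopy coherent nerve}.
\end{definition}

For a tree $G$ we have $\rig G=W(G)$, which is the functor of \cite[\S7]{DH}. In particular $\rig u_!\cong L_\eta\rig$, with the usual rigidification of simplicial sets on the right. Also $\rig G=M(G)$ for elementary $G$, so $\rig(\Sc G)=M(G)$ for every $G$.

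\begin{lemma}\label{cells}
The operads $\rig(\partial G)$ and $\rig G$ are degreewise free. Suppose $G$ has a vertex and $\st\to G$ is active. Then $\rig(\partial G)\to\rig G$ is a pushout of $F_\st(\partial\square^G)\to F_\st(\square^G)$, and $\rig(\Lambda^G_e)\to\rig G$ is a pushout of $F_\st(\sqcap^G_e)\to F_\st(\square^G)$.
\end{lemma}
\begin{proof}
Call an $n$-simplex $(K\to G,S_\bullet)$ of $W(G)$ an \emph{atom} if $K$ has a vertex and $S_0$ contains no internal edge. Cutting along $S_0$ writes every $n$-simplex uniquely as a composite of atoms. So $(\rig G)_n$ is free on the atoms for which $K\to G$ is an embedding. Contracting the edges outside $S_n$ exhibits such an atom as the image of a unique interior simplex of $\square^H$, for a unique face $H$ of $G$. Thus $(\rig G)_n$ has one free generator for each face $H$ with a vertex and each interior $n$-simplex of $\square^H$.

We claim that for $X\subseteq G$, the operad $(\rig X)_n$ is free on the colors and generators belonging to the cells of $X$. Induct on the degree of $G$ and then on the number of cells of $X$. The cases $X=\varnothing$ and $X=G$ are clear. Otherwise $X=X'\cup_{\partial H}H$, with $H$ of smaller degree than $G$. By induction, $\rig(\partial H)_n\to(\rig H)_n$ freely adjoins exactly what belongs to the cell $H$. This proves the claim.

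The simplices of $\partial\square^G$ are composites of atoms belonging to $\partial G$, and the remaining simplices are the generators belonging to $G$. Likewise, the simplices of $\sqcap^G_e$ are composites of atoms belonging to $\Lambda^G_e$, and the remaining ones are the generators belonging to $G$ and $G/e$. This gives the two pushouts.
\end{proof}

\begin{corollary}
The adjunction $\rig\dashv\hcn$ is Quillen.
\end{corollary}
\begin{proof}
By Lemma~\ref{cells}, $\rig$ preserves cofibrations and takes inner horn inclusions to acyclic cofibrations. It takes $\eta\to\eta\times E^1$ to the acyclic cofibration $L_\eta\rig(\{0\}\to\JJ^1)$. Apply Theorem~\ref{fibrant} and \ref{quillen}.
\end{proof}

We next compute the nerve of a free operad. This nerve need not be normal, since a wheel of identical trivalent generators has rotational symmetry. In general, therefore, it cannot be built by filling horns. For a collection $A$, let $|A|\subseteq NF(A)$ consist of the elements \eqref{free} with $K$ elementary. Freely adjoining a color or an operation to $A$ attaches one elementary cell to $|A|$.

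\begin{proposition}\label{nerve free}
If $A$ is normal, then $|A|\to NF(A)$ is a weak equivalence.
\end{proposition}
\begin{proof}
Let $Y^m\subseteq NF(A)$ consist of the elements for which $K$ has at most $m$ internal edges. Then $Y^0=|A|$. Fix $m\geq1$, and choose representatives $(K,a)$ for the decorated graphs with $m$ internal edges. Write $\Gamma$ for the automorphism group of $(K,a)$. Each $a$ defines a $\Gamma$-invariant map $K\to Y^m$ taking $\dout K$ into $Y^{m-1}$. We obtain a square of graphical spaces
\[ \begin{tikzcd}
\coprod\dout K\times_\Gamma E\Gamma \rar \dar & \coprod K\times_\Gamma E\Gamma \dar \\
Y^{m-1} \rar & Y^m,
\end{tikzcd} \]
where $E\Gamma$ is a contractible simplicial set with a free $\Gamma$-action.

At a graph $H$, let $\mathrm{Act}(H,K)$ be the set of active maps. The top map adds the summands $\mathrm{Act}(H,K)\times_\Gamma E\Gamma$, and the bottom map adds the sets $\mathrm{Act}(H,K)/\Gamma$. An element of $\Gamma$ fixing a map $H\to K$ fixes an edge of $K$, so the action is free by Lemma~\ref{rigid}. The square is therefore a levelwise homotopy pushout. Its top map is a Rezk equivalence by Proposition~\ref{cores}, so its bottom map is one too. Now take the union over $m$.
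\end{proof}

\begin{lemma}\label{attach}
Let $X$ be normal and $X'=X\cup_{\partial G}G$. Then $N\rig$ takes this pushout to a homotopy pushout in the Rezk model structure.
\end{lemma}
\begin{proof}
Fix $n$. By Lemma~\ref{cells} and induction over cells, $(\rig X)_n$ is free. The maps $\rig(\partial G)_n\to(\rig G)_n$ and $(\rig X)_n\to(\rig X')_n$ adjoin the same set of free generators to free operads. Let $B\to B'$ be the corresponding sum of boundary inclusions of elementary graphs. In
\[ \begin{tikzcd}
B \rar \dar & N\rig(\partial G)_n \rar \dar & N(\rig X)_n \dar \\
B' \rar & N(\rig G)_n \rar & N(\rig X')_n
\end{tikzcd} \]
the left square and the outer rectangle are homotopy pushouts, by Proposition~\ref{nerve free}. So the right square is one as well. Take the homotopy colimit over $n$.
\end{proof}

For $Q\in\sOp$, let $\hcn_\bullet Q$ be the graphical space $[n]\mapsto\hcn(Q^{\Delta^n})$. Collapsing cubes gives natural maps $\rig G\to M(G)$, and hence a natural map $NQ\to\hcn_\bullet Q$.

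\begin{lemma}\label{two nerves}
If $Q$ is fibrant, then $\hcn Q\to\hcn_\bullet Q$ is a Rezk equivalence and $NQ\to\hcn_\bullet Q$ is a levelwise equivalence.
\end{lemma}
\begin{proof}
Each $Q\to Q^{\Delta^n}$ is a weak equivalence of fibrant objects, so it is preserved by $\hcn$. This gives the first claim.

By Proposition~\ref{cores} and Lemma~\ref{cells}, $M(G)=\rig(\Sc G)\to\rig G$ is a finite composite of pushouts of maps $F_\st(\sqcap)\to F_\st(\square)$. So restriction $(\hcn_\bullet Q)_G\to(NQ)_G$ is a composite of pullbacks of the acyclic fibrations $\coprod_cQ(c)^\square\to\coprod_cQ(c)^\sqcap$. The second map in the statement is a section of it.
\end{proof}

\begin{theorem}\label{rigidification}
The adjunction $\rig:\gset\rightleftarrows\sOp:\hcn$ is a Quillen equivalence.
\end{theorem}
\begin{proof}
We check the two conditions in \ref{quillen}. Call a normal $X$ \emph{good} if the derived unit $X\to\hcn\Ex^\infty\rig X$ is a weak equivalence. By Lemma~\ref{two nerves}, this means that the first of the natural maps
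\[ X\longrightarrow\hcn_\bullet\Ex^\infty\rig X\longleftarrow N\rig X \]
is a Rezk equivalence. The second is always a levelwise equivalence. By Lemma~\ref{attach}, if $X$, $\partial G$, and $G$ are good, then so is $X\cup_{\partial G}G$. Good objects include $\varnothing$ and are closed under unions of chains. By induction on degree, it suffices to show that every representable $G$ is good.

Goodness is invariant under weak equivalence, so consider $\Sc G$ instead. Its rigidification $M(G)$ is discrete, hence fibrant. By Lemma~\ref{two nerves}, $\hcn M(G)=NM(G)$. The unit $\Sc G\to NM(G)$ is then a weak equivalence by Proposition~\ref{nerve free}.

Now let $f\colon Q\to Q'$ be a map of fibrant operads with $\hcn f$ a weak equivalence. The functor $u_\eta^*$ is right Quillen by Theorem~\ref{fibrant} and \ref{quillen}, and $u_\eta^*\hcn Q$ is the coherent nerve of $Q_\eta$. By \ref{joyal}, $\pi_0Q_\eta\to\pi_0Q'_\eta$ is an equivalence.

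A profile $c$ on $\st$ makes $Q$ an object under $\rig(\partial\st)=F_\st(\varnothing)$. In this undercategory, $F_\st(\Delta^\bullet)$ is a cosimplicial resolution of $\rig\st$. So $Q(c)$ is the derived mapping space from $\rig\st$ to $Q$. By adjunction it is naturally equivalent to the derived mapping space from $\st$ to $\hcn Q$ under $\partial\st$. Hence $Q(c)\to Q'(fc)$ is a weak equivalence, and $f$ is a Dwyer--Kan equivalence.
\end{proof}

This completes the proofs of Theorems~\ref{B} and~\ref{D}. Together with Theorem~\ref{model} and Lemma~\ref{two nerves}, it gives the following.

\begin{corollary}\label{strict nerve}
The functor $P\mapsto(NP)^\sharp$ identifies the localization of $\sOp$ at the Dwyer--Kan equivalences with the $\infty$-category of complete Segal graphical spaces. \qed
\end{corollary}

\section{Operations of arity zero}\label{sec closed}

We now allow closed graphs. The maps of $\UU$ are defined as before, except that when $H$ is closed, not every $K_v$ may be an edge \cite{HRY1}. Let $\VV$ be $\UU$ or its full subcategory of trees. Horns, boundaries, and the Rezk model structure over $\VV$ are defined as above.

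Let $\GG\subseteq\VV$ consist of the graphs with inhabited boundary. Let $o$ be the graph with one vertex and no edges, and let $\CC$ consist of the other closed graphs. A map out of a closed graph is active and has closed target. There is exactly one map from $o$ to each closed graph, and the only maps into $o$ are isomorphisms.

The proof of Lemma~\ref{words} does not use the boundary, so it applies to $G\in\CC$. The restriction of such a $G$ to $\GG$ is the normal graphical set $\dout G$. The pairing in Proposition~\ref{cores} shows that $\Sc G\to\dout G$ is inner anodyne.

\begin{definition}
For $P\in\sOp$, composition in $P$ makes $G\mapsto P[G]$ a simplicial presheaf on $\CC$. Using the Bousfield--Kan homotopy colimit, put
\[ \vac(P)=\hocolim_{G\in\CC^\op}P[G],\qquad \vac_0(P)=\colim_{G\in\CC^\op}P[G]. \]
An \emph{extended operad} is a triple $(P,Z,\vac(P)\to Z)$, with $Z$ a simplicial set. It is \emph{strict} if the map factors through $\vac_0(P)$. A map of triples is a \emph{Dwyer--Kan equivalence} if it is one on $P$ and a weak equivalence on $Z$. It is an \emph{isofibration} if it is one on $P$ and a Kan fibration on $Z$.
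\end{definition}

A strict triple adds to $P$ a space $Z$ and associative compositions $P[G]\to Z$ along closed graphs. So it is a simplicial modular or cyclic operad with operations of arity zero. Its nerve has value $Z$ at $o$ and $P[G]$ elsewhere.

In the next two lemmas we work with $\infty$-categories of presheaves of spaces. For a Segal space $X$ on $\GG$ and $G\in\CC$, put
\[ X[G]=\map(\dout G,X)\simeq\map(\Sc G,X),\qquad\vac(X)=\colim_{G\in\CC^\op}X[G]. \]
Thus $\vac(NP)\simeq\vac(P)$.

\begin{lemma}\label{triples}
Segal spaces on $\VV$ are equivalent to triples $(X,Z,\vac(X)\to Z)$, with $X$ a Segal space on $\GG$ and $Z$ a space. The complete ones are those with $X$ complete.
\end{lemma}
\begin{proof}
A presheaf on $\GG\cup\CC$ with Segal restriction $X$ to $\GG$ is Segal just when its value at each $G\in\CC$ is $X[G]$. This says that it is the right Kan extension of $X$. The nerve of $\VV$ is the union, along $\CC$, of $\GG\cup\CC$ and the cone on $\CC$ with initial vertex $o$. So extending further to $\VV$ amounts to choosing a cocone on $X[-]$. Completeness involves only linear graphs.
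\end{proof}

\begin{lemma}\label{morita}
For a Segal space $X$ on $\GG$, the map $\vac(X)\to\vac(X^\sharp)$ is an equivalence. Hence $\vac$ takes Dwyer--Kan equivalences in $\sOp$ to weak equivalences.
\end{lemma}
\begin{proof}
Write $X^\sharp[-]$ as a colimit of representable presheaves on $\CC$. Colimits are universal. So it suffices to show, for each $G\in\CC$ and $y\in X^\sharp[G]$, that the pullback of $X[-]$ along $y$ has contractible colimit.

Orient the edges of $G$, and let $S_e$ be the fiber of $X_\eta\to X^\sharp_\eta$ over the color of $y$ at $e$. By Lemma~\ref{words}, $\CC/G$ is $\prod_e\Delta_+$ with its initial object removed. By Lemma~\ref{completion}, each $S_e$ is nonempty, and the pullback is the presheaf $(w_e)\mapsto\prod_eS_e^{w_e}$ on $\CC/G$.

Each factor is the augmented \v{C}ech nerve of $S_e\to\ast$, which is a colimit diagram. So this presheaf is left Kan extended from $\prod_e\Delta$. Its colimit is therefore $\prod_e\colim_{\Delta^\op}S_e^{\bullet+1}\simeq\ast$. The last assertion follows from Corollary~\ref{strict nerve}.
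\end{proof}

It follows that $(X,Z)\to(X^\sharp,Z)$ induces an equivalence on mapping spaces into any complete triple. So it is the Rezk localization of $(X,Z)$.

\begin{lemma}\label{vac free}
Let $P=F(A)$ be free, and let $D\subseteq P$ be the suboperad of identities. Then
\[ \vac(P)\simeq\vac(D)\amalg\coprod B\Aut(K,a),\qquad \vac_0(P)=\vac_0(D)\amalg\coprod\ast, \]
where the sums range over the isomorphism classes of $K\in\CC$ with $a\in A[K]$.
\end{lemma}
\begin{proof}
An element of $P[H]$ is either a circle decorated by identities or, by substitution, an active map from $H$ to a decorated graph $(K,a)$. So $P[-]$ is the sum of $D[-]$ and the presheaves $\hom(-,K)/\Aut(K,a)$. The actions are free by Lemma~\ref{rigid}, since $H$ has an edge. A representable presheaf has contractible homotopy colimit and one-point colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{F}]
Extended operads form a locally presentable category, since $\vac$ preserves filtered colimits. We transfer the model structure along the forgetful functor to $\sOp\times\sSet$, whose left adjoint is $(P,Z)\mapsto(P,\vac(P)\amalg Z)$. A pushout of a generating acyclic cofibration either fills a horn in $Z$ or has the form
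\[ (P,Z)\to\bigl(P',Z\amalg_{\vac(P)}\vac(P')\bigr), \]
with $P\to P'$ an acyclic cofibration. The latter is a monomorphism, as $P\to\Ex^\infty P$ extends over it. So $\vac(P)\to\vac(P')$ is a monomorphism, and it is a weak equivalence by Lemma~\ref{morita}. These pushouts are thus Dwyer--Kan equivalences, and the transfer exists by \cite[Theorem 11.3.2]{Hirschhorn}.

The projection from extended operads to $\sOp$ is a Grothendieck fibration. Its fiber $\vac(P)/\sSet$ localizes to the $\infty$-category of spaces under $\vac(P)$. By Lemma~\ref{morita}, the hypotheses of \ref{hinich} hold. After localization, $(P,Z)\mapsto((NP)^\sharp,Z)$ is therefore a map of cartesian fibrations which preserves cartesian arrows and is an equivalence on fibers. It is an equivalence on bases by Corollary~\ref{strict nerve}. So it is an equivalence, and Lemma~\ref{triples} identifies its target with the complete Segal spaces on $\VV$.

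Now let $\VV$ consist of trees. There are no circles, and an automorphism of a finite tree preserves a vertex or an edge. By Lemmas~\ref{rigid} and~\ref{vac free}, $\vac(P)\to\vac_0(P)$ is a weak equivalence for free $P$. The same then holds for cofibrant $P$, which is a retract of a degreewise free operad.

By functorial cofibrant replacement, requiring $P$ to be cofibrant changes the localization of neither the strict nor the extended operads. Over cofibrant $P$, the inclusion of strict into extended operads is an equivalence on localized fibers. By \ref{hinich} it is an equivalence on localizations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
(1) Suppose such a model structure exists. A presheaf mapping to $o$ is just a set placed at $o$. So the fold map $o\amalg o\to o$ lifts against all monomorphisms, and it is an acyclic fibration. Thus $o\amalg o$ is a cylinder on $o$, and any two maps out of $o$ with the same target are left homotopic.

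Let $G$ be the closed tree with one edge. Then $o\to G$ is a cofibration, obtained by attaching an edge, two stars, and $G$. The presheaf $X=\ast\amalg o$ is inner Kan, because an inner horn is connected and contains an edge, and so maps into the terminal summand. Of the two maps $o\to X$, exactly one extends over $G$. This contradicts the homotopy extension property for the fibrant object $X$.

(2) Any presheaf of spaces which is empty away from $o$ is complete Segal. Take the one with value $S^1$ at $o$. A presheaf of sets Rezk equivalent to it would map to it, and so would be empty away from $o$. It would then be complete Segal itself, making $S^1$ equivalent to a set.

For the remaining parts let $\VV=\UU$. The closed graphs decorated by $M(\eta)$ are the oriented circles, and their category is Connes' cyclic category $\mathsf{\Lambda}$. Its classifying space is $\mathbb{CP}^\infty$ \cite{Connes}. So
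\[ \vac M(\eta)\simeq\mathbb{CP}^\infty,\qquad\vac_0M(\eta)=\ast. \]

(3) Let $\cH$ be a cofibrant, degreewise free simplicial category with objects $0,1$ and contractible mapping spaces. Put $P=L_\eta\cH$. Its suboperad of identities is $D=M(\eta)\amalg M(\eta)$, and both maps $M(\eta)\to P$ are acyclic cofibrations. If the model structure existed, then $P\mapsto(P,\vac_0P)$ would be left Quillen, being left adjoint to the forgetful functor to $\sOp$. So $\vac_0(P)$ would be contractible.

Finite groups are rationally acyclic. By Lemma~\ref{vac free}, applied in each degree of $P$, the map
\[ \vac(P)\amalg_{\vac(D)}\vac_0(D)\to\vac_0(P) \]
is a rational homology isomorphism. By Lemma~\ref{morita}, both summands $\mathbb{CP}^\infty$ of $\vac(D)$ map to $\vac(P)$ by weak equivalences. The source is therefore the suspension of $\mathbb{CP}^\infty$. Hence $H_3(\vac_0(P);\mathbb{Q})\cong\mathbb{Q}$, a contradiction.

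(4) Consider the complete Segal space associated with $(M(\eta),\vac M(\eta),\mathrm{id})$. Suppose it is Rezk equivalent to the nerve of a strict triple $(P,Z)$. By Theorem~\ref{F}, there is a map $M(\eta)\to P$ in the homotopy category of $\sOp$ for which $\vac M(\eta)\to\vac(P)\to Z$ is an equivalence. This map is represented by a color of $P$, because $M(\eta)$ is cofibrant and $\Ex^\infty P$ has the same colors as $P$. By strictness the composite then factors through $\vac_0M(\eta)=\ast$. But $\mathbb{CP}^\infty$ is not contractible.
\end{proof}

\begin{remark}\label{rmk yau}
In the proof of (3), $\vac_0(P)$ is the degreewise trace $\int^x\cH(x,x)$. This is also the entry of biarity $(0,0)$ in the wheeled properad freely generated by $\cH$. The computation therefore appears to conflict with the Dwyer--Kan model structure asserted for simplicial wheeled properads in \cite{Yau}, when that entry is included. We have not located the source of the discrepancy, and we use no result of that paper.
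\end{remark}

\appendix
\section{General results on model structures}

\begin{enumerate}[label=(A.\arabic*), left=0pt]
\item\label{smith} Let $i$ be a colimit-preserving functor from a locally presentable category to a combinatorial model category. Let $I$ be a set of maps which $i$ takes to cofibrations. Suppose $i$ takes every map with the right lifting property against $I$ to a weak equivalence. Then there is a combinatorial model structure with generating cofibrations $I$ and with weak equivalences created by $i$. This is Smith's theorem \cite[Theorem 1.7]{Beke}, with accessibility supplied by \cite[A.2.6.5, A.2.6.6]{Lurie}.

\item\label{quillen} An adjunction is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[Proposition 7.15]{JT}. It is then a Quillen equivalence if the derived unit is a weak equivalence at cofibrant objects and the right adjoint reflects weak equivalences between fibrant objects \cite[Corollary 1.3.16]{Hovey}.

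\item\label{local} A fibration between local objects is a fibration in the left Bousfield localization \cite[Proposition 3.3.16]{Hirschhorn}.

\item\label{joyal} The Joyal model structure is cartesian. Its fibrations between quasi-categories are the inner fibrations which lift against $\{0\}\to\JJ^1$. The colimit-preserving functor $k_!$ with $k_!\Delta^n=\JJ^n$ is left Quillen from the Kan--Quillen to the Joyal model structure \cite[\S1]{JT}. The coherent nerve of simplicial categories is a right Quillen equivalence \cite[Theorem 2.2.5.1]{Lurie}.

\item\label{intervals} There is a set of cofibrant simplicial categories $\cH$, with objects $0,1$ and contractible mapping spaces, with the following property. A functor which is a Kan fibration on mapping spaces is an isofibration on $\pi_0$ if and only if it lifts against every $\{0\}\to\cH$ \cite[\S2]{Bergner}. The simplicial monoid $\cH(0,0)$ is cofibrant \cite[Theorem 1.15]{BM13}.

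\item\label{fixed} Simplicial algebras over a colored operad carry a model structure whose weak equivalences and fibrations are detected on underlying simplicial sets \cite[Theorem 2.1]{BM07}. This applies to $\gt$-operads with fixed colors, which are the algebras for the operad of colored graphs under substitution.

\item\label{descent} Let $X_\bullet\to Y_\bullet$ be a map of simplicial spaces whose naturality squares are all homotopy cartesian. Then $X_0\to Y_0$ is the homotopy base change of the map of realizations \cite[Theorem 6.1.3.9]{Lurie}.

\item\label{hinich} Let $\mathcal{E}\to\mathcal{B}$ be a Grothendieck fibration between categories with weak equivalences, which preserves weak equivalences. Suppose that cartesian lifts of weak equivalences are weak equivalences and that reindexing preserves weak equivalences. Suppose also that reindexing along a weak equivalence is an equivalence on localized fibers. Then the induced functor of $\infty$-categorical localizations is a cartesian fibration whose fibers are the localized fibers, and localization preserves cartesian arrows. This is the dual of \cite[Proposition 2.1.4 and its proof]{Hinich}.
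\end{enumerate}

\end{document}
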